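\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\G}{\mathcal{G}}

\title{Sharp zero-free intervals for chromatic polynomials of graphs with spanning trees of bounded degree or few leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is proved that a graph with a spanning tree of maximum degree at most three has no chromatic root in $(1,\tau]$, where $\tau\approx1.2280$ is an explicitly defined constant, and that $\tau$ is best possible. This settles a conjecture of Perrett and lengthens the known zero-free interval for $3$-connected planar graphs. For every $k$ we also determine the best interval $(1,\omega_k]$ for graphs having a spanning tree with at most $k$ leaves, previously known for $k\le3$, and show that $\omega_k-32/27\sim 8\pi^2/(9\log_4k)^2$. Both results rest on a single reduction to generalised triangles.
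\end{abstract}

\section{Introduction}

The number of proper $t$-colourings of a graph $G$ is given by its \emph{chromatic polynomial} $P(G,t)$, which goes back to Birkhoff~\cite{Birkhoff} and Whitney~\cite{Whitney}. The real zeros of $P(G,t)$ are the \emph{chromatic roots} of $G$. Write $Q(G,t)=(-1)^{|V(G)|}P(G,t)$, and call $G$ \emph{non-separable} if it is connected, has at least two vertices and has no cut-vertex. Jackson~\cite{Jackson} proved that $Q(G,t)>0$ on $(1,32/27]$ for every non-separable $G$, and that $32/27$ cannot be increased. Beyond this point chromatic roots are dense, by a theorem of Thomassen~\cite{Dense}.

We say that a class of non-separable graphs has \emph{threshold} $\omega$ if $Q(G,t)>0$ on $(1,\omega]$ for all its members, while for each $\varepsilon>0$ some member has a chromatic root in $(\omega,\omega+\varepsilon)$. Let $\G(\Delta,k)$ be the class of non-separable graphs having a spanning tree with maximum degree at most $\Delta$ and at most $k$ leaves. Either parameter may be $\infty$. The first part of the following theorem is due to Thomassen~\cite{Ham} and the second to Perrett~\cite{Perrett}.

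\begin{theorem}\label{thm:old}
The threshold of $\G(\infty,2)$ is the real root $t_0\approx1.2956$ of $(t-2)^3+4(t-1)^2$. The threshold of $\G(\infty,3)$ is the smallest real root $t_1\approx1.2904$ of $(t-2)^6+4(t-1)^2(t-2)^3-(t-1)^4$.
\end{theorem}

Perrett asked for a corresponding interval for each $\G(\infty,k)$, and conjectured~\cite[Conjecture~1.1]{Perrett} that Jackson's interval can be extended for the whole of $\G(3,\infty)$. We prove the conjecture with the optimal constant. Let $\sigma$ be the largest $s\in(0,1)$ for which there are positive reals $a,b,c$ with
\begin{equation}\label{eq:sys}
a(1-s-ab)\ge s,\qquad b(1-s-bc)\ge s,\qquad c(1-s-2ab)\ge s+a^2b^2,
\end{equation}
and put $\tau=1+\sigma$. We shall see that $1.228\le\tau<1.2282$.

\begin{theorem}\label{thm:degree}
The threshold of $\G(3,\infty)$ is $\tau$. For $\Delta\ge4$ the threshold of $\G(\Delta,\infty)$ is $32/27$.
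\end{theorem}

We also extend Theorem~\ref{thm:old} to any number of leaves.

\begin{theorem}\label{thm:leaves}
For every integer $k\ge2$ the threshold of $\G(\infty,k)$ is the number $\omega_k$ determined by the finite recursion in Section~\ref{sec:leaves}. As $k\to\infty$,
\[
\omega_k=\frac{32}{27}+\frac{8\pi^2+o(1)}{81(\log_4k)^2}.
\]
\end{theorem}

The recursion gives $\omega_2=t_0$ and $\omega_3=t_1$, and numerically $\omega_4\approx1.276$ and $\omega_5\approx1.271$.

A \emph{generalised triangle}~\cite{Jackson} is a graph obtained from $K_3$ by repeatedly replacing an edge with two paths of length $2$. Jackson, Thomassen and Perrett each reduce their problem to these graphs. Dong and Koh~\cite{DongKoh} did the same for more general families, including all minor-closed ones; see also~\cite{Minor}. The difficulty with $\G(3,\infty)$ is that identifying two vertices can create a vertex of large degree in the tree. Our main step overcomes this.

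\begin{theorem}\label{thm:reduction}
Let $\Delta\in\{3,\infty\}$, $2\le k\le\infty$ and $t\in(1,2)$. If $Q(K,t)>0$ for every generalised triangle $K\in\G(\Delta,k)$, then $Q(G,t)>0$ for every $G\in\G(\Delta,k)$.
\end{theorem}

Perrett also asked about spanning trees of maximum degree three with at most $l$ vertices of degree three, that is, about $\G(3,l+2)$. Theorem~\ref{thm:reduction} covers these classes. We do not compute their individual constants, but by Theorem~\ref{thm:degree} they tend to $\tau$, and not to $32/27$, as $l\to\infty$.

Every $3$-connected planar graph has a spanning tree of maximum degree at most three, by Barnette~\cite{Barnette}, and so does every $1$-tough graph, by Win~\cite{Win}. Hence we obtain the following.

\begin{corollary}
No $3$-connected planar graph and no $1$-tough graph has a chromatic root in $(1,\tau]$.
\end{corollary}

For $3$-connected planar graphs this improves the interval $(1,1.2040\ldots]$ of Dong and Jackson~\cite{DongJackson}. We do not claim that the corollary is sharp.

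\section{Preliminaries}

Throughout, $t\in(1,2)$, $s=t-1$ and $Q(G)=Q(G,t)$. Graphs have no loops. Parallel edges are allowed in weighted graphs and are merged in unweighted ones.

\subsection{Weights}

We use the multivariate Tutte polynomial and its series and parallel rules, following Jackson and Sokal~\cite{JS}; our $r_e$ is their $1+v_e$. Let each edge $e$ of $H$ have a real weight $r_e$. Sum, over all maps from $V(H)$ to a set of $t$ colours, the product of the weights of the monochromatic edges. The result is a polynomial in $t$ and the weights, and $Q(H)$ denotes $(-1)^{|V(H)|}$ times this polynomial. When all weights are zero this agrees with the earlier notation. Let $H^e$ be $H$ with $r_e$ changed to $0$. If $e$ is parallel to no other edge, then
\begin{align}
Q(H)&=Q(H-e)+(1-r_e)Q(H/e),\label{eq:dc}\\
Q(H)&=Q(H^e)-r_eQ(H/e).\label{eq:neg}
\end{align}
Since $Q(H)$ is affine in $r_e$, every edge satisfies
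\begin{equation}\label{eq:pos}
Q(H)=(1-r_e)Q(H^e)+r_eQ(H-e).
\end{equation}
The next identity lets us move one end of an edge.

\begin{proposition}\label{prop:slide}
Let $H$ be a simple weighted graph with distinct edges $e_1=vu_1$ and $e_2=vu_2$ of weights $r_1,r_2$. Form $H^*$ by moving the end $u_2$ of $e_2$ to $u_1$. Form $H_i$ by deleting $e_1$ and $e_2$, identifying $v$ with $u_i$, and adding an edge $u_1u_2$ of weight $0$. Then
\[
Q(H)=Q(H^*)+(1-r_2)\bigl(Q(H_2)-r_1Q(H_1)\bigr).
\]
\end{proposition}

\begin{proof}
A colouring in which $u_1$ and $u_2$ agree contributes equally to $H$ and $H^*$. Suppose they differ. The factor contributed by $e_1,e_2$ in $H$, minus the one in $H^*$, is $r_1(1-r_2)$ if $v$ agrees with $u_1$, is $r_2-1$ if $v$ agrees with $u_2$, and is $0$ otherwise. Sum over colourings, noting that $H_i$ has one vertex fewer than $H$.
\end{proof}

Let $B$ be an unweighted graph with two \emph{terminals} $x,y$. Its other vertices are \emph{inner}. Write $B/xy$ for the graph obtained by identifying the terminals, with $Q(B/xy)=0$ if $xy\in E(B)$. Define
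\[
\mu(B)=\frac{Q(B+xy)}{ts},\qquad r(B)=-\frac{s\,Q(B/xy)}{Q(B+xy)}.
\]
We call $r(B)$ the \emph{weight} of $B$, and use it only when $\mu(B)>0$. An edge has $\mu=1$ and $r=0$. A path of length $2$ has $\mu=1-s$ and $r=-s/(1-s)$. Deletion-contraction gives
\begin{equation}\label{eq:QB}
Q(B)=t\,\mu(B)\,(s+r(B)).
\end{equation}

Up to the sign $(-1)^{|V(B)|}$, the number of proper extensions of a colouring of the terminals is $\mu(B)$ if they differ and $\mu(B)r(B)$ if they agree. Consequently, if $G$ arises from $H$ by replacing each edge $e$ with a two-terminal graph $B_e$, and $r_e=r(B_e)$, then
\begin{equation}\label{eq:subst}
Q(G)=Q(H)\prod_e\mu(B_e).
\end{equation}
We call $G$ the \emph{expansion} of $H$. Put
\[
f(w,w')=\frac{s+ww'}{1-s-w-w'}
\]
when the denominator is positive, and $f(w,w')=\infty$ otherwise. For $w,w'\ge0$ this is a continuous function to $(0,\infty]$, non-decreasing in $w$, $w'$ and $s$. The same count of extensions gives the following rules.

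\begin{proposition}\label{prop:sp}
Let $\mu_i=\mu(B_i)>0$ and $r_i=r(B_i)$ for $i=1,2$. The parallel composition of $B_1$ and $B_2$ has $\mu=\mu_1\mu_2$ and $r=r_1r_2$. Their series composition has $\mu=\mu_1\mu_2(1-s-r_1-r_2)$ and, if this is positive, $r=-f(r_1,r_2)$.
\end{proposition}

\subsection{Spanning Trees}

Suppose $G$ is the union of edge-disjoint subgraphs $B$ and $B'$, each with an edge, which share exactly two vertices $x,y$. We call $B$ a \emph{piece} of $G$, with terminals $x,y$ and \emph{complement} $B'$. By (\ref{eq:neg}) and (\ref{eq:subst}),
\begin{equation}\label{eq:affine}
Q(G)/\mu(B)=Q(B'+xy)-r(B)\,Q(B'/xy).
\end{equation}
In particular, $Q(G)>0$ if $\mu(B)>0$ and $r(B)$ lies between the weights of two graphs with $\mu>0$, each of which makes $Q$ positive when substituted for $B$.

Let $T$ be a spanning tree of $G$. Exactly one of $B,B'$ contains the path of $T$ from $x$ to $y$. We call that piece \emph{joined} and the other \emph{split}. Thus $T\cap B$ is a spanning tree of $B$ if $B$ is joined, and otherwise consists of two trees, one containing each terminal. The \emph{load} of $B$ is
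\[
\lambda(B)=\begin{cases}
d_{T\cap B}(x)+d_{T\cap B}(y)-1&\text{if $B$ is joined,}\\
d_{T\cap B}(x)+d_{T\cap B}(y)&\text{if $B$ is split.}
\end{cases}
\]
Loads add under parallel composition, and $\lambda(B)\ge1$ if $B$ is joined or has an inner vertex. Also
\begin{equation}\label{eq:load}
\lambda(B)+\lambda(B')=d_T(x)+d_T(y)-1.
\end{equation}
If $B$ is the series composition of $B_1$ and $B_2$ at a vertex $v$, then at least one $B_i$ is joined, $B$ is joined exactly when both are, and
\begin{equation}\label{eq:loadseries}
\lambda(B)=\lambda(B_1)+\lambda(B_2)-d_T(v)+1.
\end{equation}

Given $\Delta$ and $k$, call a tree \emph{admissible} if it has maximum degree at most $\Delta$ and at most $k$ leaves. Subtrees of admissible trees are admissible.

\begin{lemma}\label{lem:trees}
Let $T$ be an admissible spanning tree of $G$, and let $B$ be a piece with terminals $x,y$ and complement $B'$. Each of the following graphs has an admissible spanning tree.
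\begin{enumerate}[(a)]
\item $B+xy$.
\item $B$, if $B'$ is split.
\item $B$ with a path of length $2$ added between $x$ and $y$, if $B'$ has an inner vertex.
\item $B/xy$, if $B'$ has an inner vertex, $xy\notin E(B)$ and $\lambda(B)\le\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $B'$ is joined, take the subtree formed by $T\cap B$ and the path of $T$ from $x$ to $y$. Changing the length of this path gives (a) and (c). Contracting it gives (d), since the number of leaves does not increase and the new vertex has degree $\lambda(B)$.

If $B'$ is split, then $T\cap B$ gives (a) and (b). If $B'$ has an inner vertex, then $T$ has an edge from a terminal to such a vertex, say $xx'$, and $T_0=(T\cap B)+xx'$ gives (c). For (d), let $y'y$ be the last edge of the path from $x$ to $y$ in $T_0$. Delete $x'$ and the edge $y'y$, and identify $x$ with $y$. The result is a spanning tree of $B/xy$ in which the new vertex has degree $\lambda(B)$. The vertex $y'$ may become a leaf, but the leaf $x'$ is lost. The new vertex is a leaf only if $y$ was a leaf of $T_0$. So the number of leaves does not increase.
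\end{proof}

\section{Generalised Triangles with Restricted Spanning Trees}

We define two kinds of two-terminal graph recursively. A \emph{link} is a single edge or the parallel composition of two arches. An \emph{arch} is the series composition of two links. Links are the generalised edges of~\cite{Jackson,Minor}, and generalised triangles are precisely the expansions of $K_3$ by three links. Thus an arch plus an edge between its terminals is a generalised triangle, and every generalised triangle other than $K_3$ is a parallel composition of three arches.

Moreover, if $xy$ is any edge of a generalised triangle $K$, then $K-xy$ is an arch with terminals $x,y$. This follows by induction on the construction of $K$. The property is clearly preserved for old edges. If $xy$ lies on a path $xyz$ which has just replaced the edge $xz$ of $K'$, then $K-xy$ consists of the edge $yz$ in series with the link formed by $K'-xz$ and the other new path.

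By Proposition~\ref{prop:sp}, as long as $\mu$ stays positive during their construction, links have weight at least $0$ and arches have negative weight.

\subsection{Maximum Degree Three}

A solution of (\ref{eq:sys}) remains one when $s$ is decreased, and satisfies $s\le a,b,c\le1/s$. So the maximum defining $\sigma$ is attained, provided some solution exists.

\begin{lemma}\label{lem:num}
We have $0.228\le\sigma<0.2282$. For $s=\sigma$ the system \emph{(\ref{eq:sys})} has a solution with
\[
a\le0.375,\qquad b\le0.4335,\qquad c\le0.571,\qquad bc\ge0.231.
\]
\end{lemma}

\begin{proof}
Let $s_0=0.228$ and $u=1-s_0$. For $0<x<u/2$ put
\[
\bar b(x)=\frac{x(u-x)}{s_0},\qquad \bar c(x)=\frac{s_0+x^2}{u-2x},\qquad h(x)=\bar b(x)\bar c(x)+\frac{s_0}{\bar b(x)}-u.
\]
The functions $\bar b$ and $\bar c$ are increasing. The function $h$ is convex, because $\bar b$ is concave and $\bar b\bar c$ is a power series with non-negative coefficients. To six decimal places:
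\[
\begin{array}{c|ccr}
x&\bar b(x)&\bar c(x)&h(x)\\ \hline
0.156&0.421474&0.548557&0.000161\\
0.159&0.427487&0.557888&-0.000161\\
0.162&0.433421&0.567509&0.000018
\end{array}
\]
At $x=0.159$ the triple $(x/\bar b,\bar b,\bar c)$ solves (\ref{eq:sys}) for $s_0$, so $\sigma\ge s_0$. By convexity, $h(x)\le0$ only if $0.156<x<0.162$, and on this interval $h(x)\ge2h(0.159)-h(0.156)>-0.0005$.

Let $(a,b,c)$ be any solution for $\sigma$, and hence for $s_0$. The third inequality gives $ab<u/2$ and the first gives $\bar b(ab)\ge b$. So $b=\bar b(x)$ for some $x\le ab$, and then $c\ge\bar c(x)$. The second inequality now gives
\[
h(x)\le-(\sigma-s_0)(1+1/b).
\]
Hence $0.156<x<0.162$, which yields $b<0.4335$, $bc>0.231$ and $\sigma-s_0<0.0005/3$.

With these bounds, $0.375$ in place of $a$ satisfies the first inequality, so we may replace $a$ by $\min\{a,0.375\}$. Then $ab<0.1626$, so $0.571$ in place of $c$ satisfies the third, and we may replace $c$ by $\min\{c,0.571\}$.
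\end{proof}

\begin{lemma}\label{lem:degree}
All generalised triangles $K\in\G(3,\infty)$ have $Q(K,t)>0$ if and only if $t\le\tau$.
\end{lemma}

\begin{proof}
Let $t\le\tau$. By Jackson's theorem we may assume $s>5/27$, and clearly we may assume $K\ne K_3$. Fix a spanning tree of maximum degree at most three, and write $K$ as three arches in parallel. By (\ref{eq:load}) their loads sum to at most $5$, and every link used to build them has load at most $4$. Hence every arch used has load at most $3$.

Take $a,b,c$ from Lemma~\ref{lem:num}. We show by induction on size that each of these links and arches has $\mu>0$, and that $|r|$ is at most the entry in the following table.
\[
\begin{array}{l|cccc}
\text{load}&\le1&2&3&4\\ \hline
\text{joined link}&0&ab&bc&0.352\\
\text{split link}&0&b^2&0.267&0.38\\
\text{joined arch}&a&c&0.75&\\
\text{split arch}&b&0.615&0.82&
\end{array}
\]
Note that $a,b<c$, $ab<0.1626$, $b^2<0.188$ and $bc<0.248$. In particular the rows are increasing.

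A link of load at most $1$ is an edge. Otherwise a joined link consists of a joined and a split arch, and a split link of two split arches. The first two rows therefore follow from
\begin{gather*}
0.615a<0.231\le bc,\qquad \max\{0.82a,\ 0.615c,\ 0.75b\}<0.352,\\
0.615b<0.267,\qquad \max\{0.82b,\ 0.615^2\}<0.38.
\end{gather*}

By (\ref{eq:loadseries}), an arch of load $\lambda$ consists of two links whose loads sum to at most $\lambda+2$. Suppose first that one of them has load at most $1$. Then $|r|=f(0,w)$, where $w$ is the weight of the other. The cases are covered as follows.
\begin{itemize}
\item Joined arch of load $1$: $f(0,ab)\le a$, by (\ref{eq:sys}).
\item Joined arch of load $2$, or split arch of load $1$: $f(0,bc)\le b<c$, by (\ref{eq:sys}). Here a split link has load at most $2$, and $b^2<bc$.
\item All other arches: $f(0,0.38)<0.59$.
\end{itemize}
If both links have load at least $2$, then $\lambda\ge2$ and the required bounds are
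\begin{align*}
\text{joined:}&\quad f(ab,ab)\le c,\qquad f(ab,bc)<0.75;\\
\text{split:}&\quad f(ab,b^2)<0.615,\qquad f(bc,b^2)<0.82,\qquad f(ab,0.267)<0.82.
\end{align*}
The first is part of (\ref{eq:sys}), and the rest follow from $s<0.2282$ and the estimates above. All these values of $f$ are finite, so $\mu>0$. This completes the induction.

One of the three arches of $K$ is joined, and the other two form a split link. So the product $\rho$ of the absolute values of their weights satisfies
\[
\rho\le\max\{0.38a,\ 0.267c,\ 0.75b^2\}<0.16<s.
\]
By (\ref{eq:QB}), $Q(K)$ is a positive multiple of $s-\rho$.

For the converse we construct arches $A_n,B_n,C_n$, all three being paths of length $2$ when $n=0$. They will carry spanning forests of maximum degree at most three, as follows: $A_n$ is joined with terminal degrees $(1,1)$, $B_n$ is split with terminal degrees $(0,1)$, and $C_n$ is joined with terminal degrees $(1,d)$, where $d\le2$.

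Let $L_n$ be $A_n$ in parallel with $B_n$, and let $M_n$ be $C_n$ in parallel with $B_n$. These are joined links with terminal degrees $(1,2)$ and $(1,d+1)$. Form $A_{n+1}$ by following $L_n$ with an edge of the forest. Form $B_{n+1}$ by following $M_n$ with an edge not in the forest, and interchanging the terminals. Form $C_{n+1}$ by following $L_n$ with a second copy of $L_n$. The degree conditions persist, and each of these arches becomes a generalised triangle in $\G(3,\infty)$ when its terminals are made adjacent.

Suppose all these generalised triangles have $Q>0$. Then the absolute weights of the arches satisfy $a_0=b_0=c_0=f(0,0)$ and
\[
a_{n+1}=f(0,a_nb_n),\qquad b_{n+1}=f(0,b_nc_n),\qquad c_{n+1}=f(a_nb_n,a_nb_n),
\]
with all terms finite. The sequences are increasing. They are bounded, since their terms are at least $s$ and $a_nb_n,b_nc_n<1$. Their limits solve (\ref{eq:sys}), so $s\le\sigma$.
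\end{proof}

\subsection{At Most $k$ Leaves}\label{sec:leaves}

Put $\alpha_0=s/(1-s)$. The quadratic $\alpha_0z^2-(1-s)z+s$ has real roots exactly when $t\le t_0$. In that case let $\beta_1$ be the smaller root. For real $z>0$ we have
\begin{equation}\label{eq:roots}
f(0,\alpha_0z)\le z\quad\Longleftrightarrow\quad t\le t_0\ \text{ and }\ \beta_1\le z\le(1-s)/\beta_1.
\end{equation}
For $t\le t_0$ set $U_0=V_0=V_1=0$, and define, with values in $[0,\infty]$,
\begin{align*}
U_j&=\max_{0\le i<j}\alpha_i\beta_{j-i},\qquad \alpha_j=\max_{0\le i\le j}f(U_i,U_{j-i})&&(j\ge1),\\
V_j&=\max_{0<i<j}\beta_i\beta_{j-i}&&(j\ge2),\\
\beta_j&=\max\Bigl\{\max_{0\le i<j}f(U_i,V_{j-i}),\ \max_{0<i<j}f(0,\alpha_i\beta_{j-i})\Bigr\}&&(j\ge2).
\end{align*}
These quantities are non-decreasing in $j$. They are also continuous and non-decreasing in $s$, and tend to $0$ with $s$. We define $\omega_k$ to be the largest $t\in(1,t_0]$ for which
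\begin{equation}\label{eq:crit}
\beta_1\beta_{k-1}\le1-s.
\end{equation}

For $k=2$ this condition always holds. For $k=3$ we have $\alpha_1=\beta_1$ and $\beta_2=f(0,\beta_1^2)$, and (\ref{eq:crit}) becomes $\beta_1^3\le s$. Eliminating $\beta_1$ in the case of equality gives $(1-s)^6-4s^2(1-s)^3-s^4=0$, which is the equation for $t_1$.

\begin{lemma}\label{lem:leaves}
All generalised triangles $K\in\G(\infty,k)$ have $Q(K,t)>0$ if and only if $t\le\omega_k$.
\end{lemma}

\begin{proof}
Consider links and arches equipped with a joined or split spanning forest. Say that one has \emph{cost} $j$ if at most $j$ of its inner vertices are leaves. A split arch has an inner leaf, so a joined link of cost $0$ and a split link of cost $1$ are single edges.

Let $t\le\omega_k$. Then $\beta_j$ is finite for $j\le k-1$, and $\alpha_j$ is finite for $j\le k-2$. By (\ref{eq:roots}) and (\ref{eq:crit}), $f(0,\alpha_0\beta_j)\le\beta_j$ for $j\le k-1$. We claim that a joined arch of cost $j\le k-2$ has $\mu>0$ and $|r|\le\alpha_j$, and that a split arch of cost $j\le k-1$ has $\mu>0$ and $|r|\le\beta_j$.

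Use induction on size. The joined and split links of cost $i$ inside the arch have weight at most $U_i$ and $V_i$ respectively. This proves the claim for joined arches. In a split arch, let the joined link have exactly $i$ inner leaves. If $i<j$, then $|r|\le f(U_i,V_{j-i})\le\beta_j$. If $i=j$, then the split link is an edge, and $|r|\le f(0,\alpha_h\beta_{j-h})\le\beta_j$ for some $0\le h<j$. This proves the claim.

Now let $K$ have a spanning tree with at most $k$ leaves, and let $xy$ be the tree edge at a leaf $x$. Then $K-xy$ is a split arch of cost $k-1$, so $Q(K)=ts\,\mu(K-xy)>0$.

Conversely, suppose all generalised triangles in $\G(\infty,k)$ have $Q>0$. Adding the edge between the terminals turns a joined arch of cost $k-2$, or a split arch of cost $k-1$, into such a graph. In the split case the new edge is added to the forest, and at most one terminal is then a leaf. So all these arches have $\mu>0$. Let $\alpha_j^*$ for $j\le k-2$, and $\beta_j^*$ for $1\le j\le k-1$, be the suprema of $|r|$ over joined and split arches of cost $j$.

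When two links, not both edges, are composed in series, we can orient them so that the common vertex is not a leaf. Indeed, a joined link other than an edge has a terminal of forest degree at least $2$, and a split one has a terminal of forest degree at least $1$. So costs add in such compositions.

In particular, take a split arch of cost $j$ and absolute weight $z$, put it in parallel with a joined path of length $2$, and follow this with an edge not in the forest. We get a split arch of cost $j$ and finite absolute weight $f(0,\alpha_0z)$. Hence $\beta_j^*$ is finite and $f(0,\alpha_0\beta_j^*)\le\beta_j^*$. By (\ref{eq:roots}), $t\le t_0$ and $\beta_1\le\beta_j^*\le(1-s)/\beta_1$. Every term of the recursion corresponds to a composition of the same kind, so induction gives $\alpha_j\le\alpha_j^*$ and $\beta_j\le\beta_j^*$. Thus (\ref{eq:crit}) holds.
\end{proof}

\subsection{The Approach to $32/27$}

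We now estimate $\omega_k$ using the diamond map of Jackson and Sokal~\cite{JS}. The time needed to pass a fixed point that has just disappeared is a familiar calculation in dynamics~\cite{PM}. The additional point here is that unbalanced graphs do no better than balanced ones.

\begin{lemma}\label{lem:asymp}
We have $\omega_k-32/27\sim8\pi^2/(9\log_4k)^2$. Moreover, for every small $\eta>0$ some generalised triangle $K\in\G(4,\infty)$ has $Q(K,32/27+\eta)\le0$.
\end{lemma}

\begin{proof}
Let $t=32/27+\eta$. A link other than an edge is built from four smaller links, and its weight is $\Phi(w_1,\dots,w_4)=f(w_1,w_2)f(w_3,w_4)$. Put $g(w)=\Phi(w,w,w,w)-w$ for $0\le w<(1-s)/2$. This function is strictly convex in $w$ and increasing in $s$. At $\eta=0$ and $w=w_*=1/9$ we have
\[
f(w_*,w_*)=\tfrac13,\qquad g=g'=0,\qquad g''=\tfrac{27}2,\qquad \partial g/\partial s=\tfrac32,
\]
and each partial derivative of $\Phi$ is $1/4$.

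Fix a small $\delta>0$ and let $0<\eta<\delta^2$, so that $g>0$. On $W=[w_*-2\delta,w_*+2\delta]$ we have $g=O(\delta^2)$ and $g'=O(\delta)$, with absolute implied constants. The partial derivatives of $\Phi$ are $1/4+O(\delta)$ on $W^4$, and are at least an absolute constant $\kappa>0$ on $[0,w_*+2\delta]^4$. Put
\[
\theta(w)=\int_{w_*-\delta}^w\frac{dz}{g(z)},\qquad I=\theta(w_*+\delta).
\]
The Taylor expansion of $g$ gives, as $\eta\to0$,
\begin{equation}\label{eq:I}
I\sim\int_{-\infty}^{\infty}\frac{dz}{\frac32\eta+\frac{27}4z^2}=\frac{\sqrt8\,\pi}{9\sqrt\eta}.
\end{equation}
Let $N$ be the least number of leaves in a spanning tree of a generalised triangle with $Q\le0$. We show that $\log_4N=(1+O(\delta))I+O_\delta(1)$.

\medskip\noindent\textbf{Upper bound.}
Let $D_0$ be an edge, let $E_n$ be two copies of $D_n$ in series, and let $D_{n+1}$ be two copies of $E_n$ in parallel. The weight of $D_n$ evolves by $w\mapsto w+g(w)$ until it is at least $(1-s)/2$. At that point $\mu(E_n)\le0$, so $K=E_n+xy$ has $Q(K)\le0$. A step starting in $[w_*-\delta,w_*+\delta]$ increases $\theta$ by $1+O(\delta)$. Outside this interval $g$ is bounded below by a positive constant depending only on $\delta$. So $n\le(1+O(\delta))I+O_\delta(1)$, and $K$ has $O(4^n)$ vertices.

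Furthermore $K\in\G(4,\infty)$. Suppose $E_n$ has a joined forest with terminal degrees $(1,1)$ and a split one with terminal degrees $(1,0)$, both of maximum degree at most four. Then $D_{n+1}$ has a joined forest with terminal degrees $(1,2)$ and a split one with terminal degrees $(2,0)$. Gluing at the terminals of degree $2$ gives both forests for $E_{n+1}$.

\medskip\noindent\textbf{Lower bound.}
Let $K$ be a generalised triangle with $Q(K)\le0$, and fix a spanning tree. If its three links had $\mu>0$ and weights $w_i\in[0,w_*+\delta]$, then $Q(K)$ would be a positive multiple of $s-f(w_1,w_2)w_3>0$. So we may choose a minimal link $L$ in the construction of $K$ which fails to have $\mu>0$ and weight in $[0,w_*+\delta]$. By minimality, $\mu(L)>0$ and $w_*+\delta<r(L)\le w_*+2\delta$.

We claim that for a suitable absolute constant $C$, every link of weight $w>0$ in the construction of $L$, including $L$, has at least $4^{\theta(w)/(1+C\delta)}$ inner leaves. Such a link contains a split arch, and so has an inner leaf. This settles the case $w\le w_*-\delta$. Otherwise let $w_1,\dots,w_4$ be the weights of its four constituents, with maximum $M$ and mean $\bar w$. If $w\le M$, we are done by induction.

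Suppose $w>M$. Since $w\le M+g(M)$, we have $M\ge w_*-3\delta/2$. Also
\[
M<w\le M+g(M)-\kappa\sum_i(M-w_i).
\]
So $w$ and all the $w_i$ lie within $O(g(M))$ of $M$, and in particular in $W$. We may therefore replace $\kappa$ by $1/4-O(\delta)$, which gives $w-\bar w\le(1+O(\delta))g(M)$. Since $g=(1+O(\delta))g(M)$ between $\min w_i$ and $w$, it follows that
\[
\theta(w)-\tfrac14\sum_i\theta(w_i)\le1+C\delta.
\]
The claim follows by induction and the arithmetic-geometric mean inequality. Applied to $L$, it gives $\log_4N\ge I/(1+C\delta)$.

As $\delta$ is arbitrary, (\ref{eq:I}) gives $\log_4N\sim\sqrt8\,\pi/(9\sqrt\eta)$. By Lemma~\ref{lem:leaves}, $\omega_k<32/27+\eta$ if and only if $k\ge N$, and the result follows.
\end{proof}

\section{Main Result}

It remains to carry out the reduction. As in~\cite{Perrett}, we delete and contract edges at a leaf of the spanning tree. We do so in a weighted graph in which links and arches have been collapsed to edges. Proposition~\ref{prop:slide} handles the one configuration in which this does not suffice.

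\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Write $\G=\G(\Delta,k)$. Suppose some $G\in\G$ has $Q(G)\le0$. Choose $G$ with fewest vertices, and then fewest edges; the word \emph{smaller} refers to this order. Write $G$ as the expansion of a non-separable graph $H$ with at least three vertices, where each $B_e$ is a link or an arch. This is possible with $H=G$. Among all choices of $G$ and $H$, take one with $|E(H)|$ least.

Fix an admissible spanning tree $T$ of $G$. The edges $e$ for which $B_e$ is joined form a spanning tree $T_H$ of $H$.

Let $B$ be a link or arch which is a piece of $G$, and whose complement has an inner vertex. This includes every $B_e$. By Lemma~\ref{lem:trees}(a) and minimality, $\mu(B)>0$. If $B$ is a link, then adding a path of length $2$ gives a generalised triangle, which lies in $\G$ by Lemma~\ref{lem:trees}(c). Its value of $Q$ is $ts\,\mu(B)(1-s-r(B))$. Hence
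\begin{equation}\label{eq:signs}
0\le r(B)<1-s\ \text{ for links},\qquad r(B)<0\ \text{ for arches}.
\end{equation}
Give each edge of $H$ the weight $r_e=r(B_e)$. By (\ref{eq:subst}), $Q(H)\le0$.

Weighted graphs derived from $H$ inherit the graphs $B_e$, except that an edge given weight $0$ expands to a single edge. Call such a weighted graph \emph{good} if its expansion lies in $\G$ and is smaller than $G$. Good graphs have $Q>0$. The expansion of a non-separable graph with at least two edges is non-separable. So by Lemma~\ref{lem:trees}, $H^e$ is good whenever $B_e$ has an inner vertex, and $H-e$ is good whenever it is non-separable and $e\notin T_H$.

\medskip\noindent\textbf{Claim 1: $H$ is simple.}

Suppose $e$ and $e'$ are parallel. If $B_e$ is an edge, then $Q(H)=Q(H-e')$, and $H-e'$ is good by Lemma~\ref{lem:trees}(a). The same applies with $e$ and $e'$ interchanged. If both are arches, they can be merged into a link, contrary to the choice of $H$. Otherwise $B_e\cup B_{e'}$ consists of three or four parallel arches, at most one of them joined. Regroup these so that $B_e$ consists of two split arches. Then $H^e$ and $H-e$ are good, and (\ref{eq:pos}) and (\ref{eq:signs}) give $Q(H)>0$. This proves the claim.

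\medskip
Apply Lemma~\ref{lem:trees}(d) to the complement of $B_e$, and use (\ref{eq:load}). This gives the following fact.
\begin{itemize}
\item[$(*)$] If $B_e$ has an inner vertex, and $H/e$ is non-separable but not good, then $\Delta=3$, $\lambda(B_e)=1$, and both ends of $e$ have degree $3$ in $T$.
\end{itemize}

\noindent\textbf{Claim 2: $H$ has minimum degree at least $3$.}

Suppose $v$ is incident only with $e_1=xv$ and $e_2=vy$. Write $B_i=B_{e_i}$, $r_i=r_{e_i}$ and $B=B_1\cup B_2$. We may assume that $B_1$ is an arch. Indeed, if $|V(H)|\ge4$, two links could be merged into an arch. If $H$ is a triangle, then one of its edges carries an arch, because $G$ is not a generalised triangle, and we choose $v$ on that edge.

By (\ref{eq:signs}) and Proposition~\ref{prop:sp}, $\mu(B)>0$. If the complement of $B$ is a single edge, then $Q(G)=ts\,\mu(B)>0$. So the complement has an inner vertex.

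By (\ref{eq:neg}), the non-separable graph $H/e_1$ is not good. So $(*)$ gives $\Delta=3$, $\lambda(B_1)=1$ and $d_T(v)=3$, and (\ref{eq:loadseries}) gives $\lambda(B)=\lambda(B_2)-1$. If $B_2$ were an arch, then by symmetry $\lambda(B_2)=1$ and $\lambda(B)=0$, which is impossible. Thus $B_2$ is a link.

By (\ref{eq:load}), $\lambda(B_2)\le4$, so $\lambda(B)\le3$. Lemma~\ref{lem:trees}(d) shows that $B/xy$ is a smaller member of $\G$, and hence $r(B)<0$. Since $r_1<0\le r_2$, we also have $r(B)=-f(r_1,r_2)\ge-f(0,r_2)$. So $r(B)$ lies between the weight of an edge and that of the arch obtained from $B$ by replacing $B_1$ with an edge. Substituting either for $B$ gives a smaller member of $\G$. Now (\ref{eq:affine}) gives $Q(G)>0$, a contradiction.

\medskip\noindent\textbf{Claim 3: There are a leaf $v$ of $T_H$ and a set $A$ of at least two edges of $H$ at $v$ with the following properties.}
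\begin{enumerate}[(i)]
\item Every edge of $T$ at $v$ lies in $B_e$ for some $e\in A$.
\item For each $e\in A$, the graph $H-e$ is non-separable. So is $H/e$, even after any other edges of $A$ are deleted.
\end{enumerate}

If $v$ is a leaf of $T_H$ and $H-v$ is non-separable, then by Claims 1 and 2 we may take $A$ to be the set of all edges at $v$. This deals with the case that $H$ is $3$-connected.

Otherwise choose a $2$-cut $\{x,y\}$ and a component $C$ of $H-\{x,y\}$ with $|V(C)|$ least. Let $J$ be the subgraph formed by the edges with an end in $C$. By Claims 1 and 2, $|V(C)|\ge2$. The graph $J+xy$ is $3$-connected, since a $2$-cut of it would be a $2$-cut of $H$ separating off a proper subset of $V(C)$. Hence $H-v$ is non-separable for every $v\in V(C)$, and we may assume that $C$ contains no leaf of $T_H$. Then $T_H\cap J$ is a path from $x$ to $y$, so the expansion $B$ of $J$ is joined.

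Suppose $\lambda(B)\le\Delta$. The graphs $B$, $B+xy$ and $B/xy$ are non-separable, and by Lemma~\ref{lem:trees} they are smaller members of $\G$. Hence $\mu(B)>0$ and, using (\ref{eq:QB}), $-s<r(B)<0$. So $r(B)$ lies between the weights of an edge and a path of length $2$. Substituting either for $B$ gives a smaller member of $\G$, and (\ref{eq:affine}) yields a contradiction.

So $\Delta=3$ and $\lambda(B)\ge4$. By (\ref{eq:load}) the complement of $B$, which is split, has load at most $1$. Therefore it contains no edge of $T$ at one of the terminals, say $x$. Let $v=x$, and let $A$ be the set of edges of $J$ at $x$. Then $v$ is a leaf of $T_H$, $|A|\ge2$, and (i) holds.

The graph $J-x$ is $2$-connected, and no edge of $A$ ends at $y$. In each graph named in (ii), the part of $H$ outside $J$ is attached to $J-x$ at $y$ and at a vertex of $C$, either through a remaining edge of $A$ or through the contraction. So (ii) holds, and the claim is proved.

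\medskip
Let $e_0\in A$ be the edge of $T_H$ at $v$. For $e\in A\setminus\{e_0\}$ the graph $H-e$ is good, so (\ref{eq:dc}) and (\ref{eq:signs}) give
\begin{equation}\label{eq:bad}
Q(H/e)<0.
\end{equation}
Call an edge $e\in A\setminus\{e_0\}$ \emph{loaded} if $B_e$ contains an edge of $T$ at $v$. If $e$ is loaded, then $B_e$ has an inner vertex, and $(*)$ gives $\Delta=3$ and $\lambda(B_e)=1$. So $B_e$ is an arch, with exactly one edge of $T$ at $v$ and none at its other terminal. In particular at most two edges are loaded.

\medskip\noindent\textbf{Case 1: At most one edge is loaded.}

Suppose $B_{e_0}$ is an arch. By (\ref{eq:neg}), $H/e_0$ is not good, so $(*)$ gives $\lambda(B_{e_0})=1$ and $d_T(v)=3$. Then $B_{e_0}$ contains only one edge of $T$ at $v$, and by (i) two edges are loaded. Hence $B_{e_0}$ is a link.

Choose $e\in A\setminus\{e_0\}$, taking the loaded edge if there is one. Delete from $T$ the vertex $v$ and the inner vertices of $B_e$ and $B_{e_0}$. By (i), what remains is a subtree of $T$. It spans the expansions of both $(H/e)-e_0$ and $(H/e)^{e_0}$, so by (ii) these graphs are good. Applying (\ref{eq:pos}) to $e_0$ gives $Q(H/e)>0$, contrary to (\ref{eq:bad}).

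\medskip\noindent\textbf{Case 2: Two edges $e_1=vu_1$ and $e_2=vu_2$ are loaded.}

Form $H^*$, $H_1$ and $H_2$ as in Proposition~\ref{prop:slide}. If the inner vertices of $B_{e_1}$ and $B_{e_2}$ are deleted from $T$, then $v$ becomes a leaf. Deleting $v$ as well leaves a subtree which spans the expansions of $H_1$ and $H_2$. By (ii), both graphs are good.

The expansion $G^*$ of $H^*$ has the same numbers of vertices and edges as $G$. Since $B_{e_2}$ contains no edge of $T$ at $u_2$, the tree $T$ is also a spanning tree of $G^*$. The arches $B_{e_1}$ and $B_{e_2}$ are now parallel and form a link. So $G^*$ is an expansion, by links and arches, of the non-separable graph $H-e_2$. Thus $G^*\in\G$, and the choice of $H$ gives $Q(G^*)>0$. Hence $Q(H^*)>0$.

Since $r_{e_1}$ and $r_{e_2}$ are negative, Proposition~\ref{prop:slide} gives $Q(H)>0$. This contradiction completes the proof.
\end{proof}

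\begin{proof}[Proof of Theorems~\ref{thm:degree} and~\ref{thm:leaves}]
By Theorem~\ref{thm:reduction} and Lemmas~\ref{lem:degree} and~\ref{lem:leaves}, $Q(G,t)>0$ on $(1,\tau]$ for $G\in\G(3,\infty)$, and on $(1,\omega_k]$ for $G\in\G(\infty,k)$. For each $t<2$ beyond the relevant endpoint, the same lemmas supply a member of the class with $Q\le0$ at $t$. By continuity it has a chromatic root larger than the endpoint and at most $t$. For $\Delta\ge4$ argue in the same way, using Jackson's theorem and Lemma~\ref{lem:asymp}. That lemma also gives the asymptotic formula.
\end{proof}

\end{document}
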